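\documentclass[a4paper]{amsart}
\usepackage{amssymb, enumerate}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Zp}{\Z_p}
\newcommand{\OF}{\mathcal{O}_F}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\LAs}{L^{\mathrm{As}}}
\newcommand{\Lp}{L_p^{\mathrm{As}}}
\newcommand{\rsum}{\sideset{}{^*}\sum}
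\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\re}{Re}

\title[An elementary construction of $p$-adic Asai $L$-functions]{An elementary construction of the $p$-adic Asai $L$-function of a Bianchi modular form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Loeffler and Williams attached to a $p$-ordinary Bianchi eigenform a measure on $\Zp^\times$ whose moments are twisted critical values of its Asai $L$-function. We give a short proof of their theorem, including integrality and the explicit interpolation formula. Siegel units, motivic Eisenstein classes and polylogarithms are replaced by summation by parts on $\Z^2$ and Stokes' theorem on a single modular curve. The proof also covers $p=2$.
\end{abstract}

\maketitle

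\section{Introduction}

\subsection{Background}

Let $F$ be an imaginary quadratic field. Adapting the method of Asai \cite{Asa77}, Ghate \cite{Gha99} expressed the critical Asai $L$-values of a cusp form for $\GL_2/F$ as integrals against Eisenstein series on a modular curve. Loeffler and Williams \cite{LW20} proved that, for a $p$-ordinary form, these values and their twists are interpolated by a $p$-adic measure. The difficulty is to bound the denominators of the Eisenstein classes uniformly in the level, and to compare classes of different weights. Their proof rests on four substantial ingredients:
\begin{enumerate}[(a)]
\item norm relations for pushforwards of Siegel units through a tower of Bianchi manifolds, modelled on \cite{LLZ14, LLZ18};
\item the motivic Eisenstein classes of Beilinson--Levin \cite{BL94}, and Kings' theorem on their $p$-adic interpolation \cite{Kin15};
\item a congruence between the resulting classes for different weights, imported from \cite{LLZ18};
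\item an archimedean calculation, which ends in an identity conjectured by Ghate and proved by Lanphier and Skogman \cite{LS14}.
\end{enumerate}

The other treatments known to us do not shorten this argument. Balasubramanyam, Ghate and Vangala \cite{BGV} construct distributions and outline the steps needed to show that they come from a measure. Namikawa \cite{Nam} works adelically over CM fields, and obtains, under further hypotheses, a separate measure for each critical integer. Deo \cite{Deo} treats non-ordinary forms, starting from the classes of \cite{LW20}.

The proof given here uses none of the results (a)--(d). We quote only the Fourier expansion of the differential attached to a Bianchi form and the existence of the period which occurs in the statement. Both are recalled in \S\ref{sec:prelim}.

\subsubsection*{Note on sources} The plan of pairing unipotent translates of the Bianchi form with a smoothed Eisenstein class is that of \cite{LW20}, and the unfolding and the operator $\nabla$ come from \cite{Asa77, Gha99}. The distribution relation and congruence in \S\ref{sec:measure} imitate the classical case \cite{MTT86}. The invariant $J$ used there makes explicit the orbit structure behind the norm relations (cf.~\cite{Loe21}).

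The cocycle appearing in \S\ref{sec:integrality} is a form of the Shintani cocycle of Solomon and Hill \cite{Sol98, Hil07}, a relative of the Eisenstein cocycles of Stevens and Sczech \cite{Stv89, Scz92}. Making cone sums integral by smoothing at an auxiliary prime is Cassou-Nogu\`es' idea \cite{CN79}; it was applied to this cocycle in \cite{CDG15, Ste14}. Eisenstein classes are realised as regularised sums of angular forms in \cite{BCG20}, and our summation method is a variant of Euler's transformation of series. What we add is a direct passage from the Rankin--Selberg integral to the cone sums, valid for all weights and $p$-power levels at once, and a short evaluation of the archimedean integral.

\subsection{Statement of the main theorem}

Let $-D$ be the discriminant of $F$, with $\sqrt{-D}=i\sqrt D$, and let $p$ be any prime. Let $\Psi$ be a normalised cuspidal Bianchi eigenform of weight $(k,k)$, $k\ge0$, and level $U_1(\n)$, where every prime above $p$ divides $\n$. Write $c(\m,\Psi)$ for its Hecke eigenvalues and $\varepsilon$ for its nebentypus, and put $N\Z=\n\cap\Z$. For a primitive Dirichlet character $\chi$ of conductor $p^r$, $r\ge0$, let
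\begin{equation}\label{eq:asai}
 \LAs(\Psi,\chi,s)=L^{(N)}(\chi^2\varepsilon,2s-2k-2)\sum_{n\ge1}c(n\OF,\Psi)\chi(n)n^{-s}.
\end{equation}
Here $\varepsilon$ is restricted to $(\Z/N)^\times$, and $L^{(N)}$ is the Dirichlet series over integers prime to $N$. Let $G(\chi)=\sum_{a\in(\Z/p^r)^\times}\chi(a)e^{2\pi ia/p^r}$.

Fix an embedding $\overline\Q\hookrightarrow\overline\Q_p$. Let $R$ be the ring of integers of a finite extension of $\Q_p$ containing $F$ and the Hecke eigenvalues, and suppose that $\lambda=c(p\OF,\Psi)$ lies in $R^\times$. Let $\Omega$ be any period which makes the modular symbol of $\Psi$ integral (see \S\ref{sec:symbol}), for instance the period $\Omega_\Psi$ of \cite{LW20}.

\begin{theorem}\label{thm:main}
For every integer $c>1$ prime to $N$ there is a measure ${}_c\Lp(\Psi)\in R[[\Zp^\times]]$ with the following property. Let $\chi$ have conductor $p^r$ and let $0\le j\le k$. The integral of $\chi(x)x^j$ against ${}_c\Lp(\Psi)$ is zero if $\chi(-1)(-1)^j=-1$, and otherwise equals
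\[
 \Big(c^2-c^{2j-2k}\varepsilon(c)^{-1}\chi(c)^2\Big)\cdot\frac{j!\,\sqrt{-D}}{2\,(2\pi i)^{j+1}}\cdot \mathcal{E}_p(\chi,j)\,G(\chi)\cdot\frac{\LAs(\Psi,\bar\chi,j+1)}{\Omega},
\]
where $\mathcal{E}_p(\chi,j)=1-p^j/\lambda$ if $r=0$, and $\mathcal{E}_p(\chi,j)=(p^j/\lambda)^r$ if $r\ge1$.
\end{theorem}

The first factor never vanishes, so the multiplier of the $L$-value is non-zero for $r\ge1$. This is the main theorem of \cite{LW20}, in the precise form given by their Theorem 7.5. We do not need their assumptions that $p$ is odd, that $c$ is prime to $6$, or that the level is sufficiently small. The dependence on $c$ is removed in \S\ref{sec:c}.

There are two differences of normalisation. Their formula contains a sign $(-1)^{k+1}$, which can be absorbed into $\Omega$. They also write $\varepsilon(c)$ in the first factor; with $\varepsilon$ normalised so that \eqref{eq:asai} has the Asai Euler product, the calculation gives $\varepsilon(c)^{-1}$.

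\subsection{Outline of the construction}

We keep the modular curve fixed, and record both the weight and the $p$-power level in the dependence on a vector $v\in\Z^2$. Consider an equivariant family $\alpha(v)$ of closed $1$-forms on the upper half-plane which is polynomial in $v$ on congruence classes. In \S\ref{sec:pairing} we attach to it a Rankin--Selberg integral $Z(\alpha,s)$.

The key result (Theorem \ref{thm:integrality}) is that $Z(\alpha,0)$ is at least as divisible by $p$ as the periods of $\alpha$ between cusps. Indeed, at $s=0$ the integrand has an explicit primitive, built from angles between lattice vectors. Two such primitives differ by a sum with integer coefficients, so Stokes' theorem gives the result.

In \S\ref{sec:measure} we build from $\Psi$ a family $\alpha_{h,j}$ for each locally constant function $h$ on $\Zp$ and each $0\le j\le k$. One application of the key result shows that $h\mapsto Z(\alpha_{h,0},0)$ is a measure. A second shows that its value on $h(x)x^j$ is $Z(\alpha_{h,j},0)$. In \S\ref{sec:interpolation} we compute this number by unfolding.

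\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Basic notation}

Put $\ee(x)=e^{2\pi ix}$ and $\fd=\sqrt{-D}\,\OF$. The map
\[ \im:\OF\to\Z,\qquad \im(b)=(b-\bar b)/\sqrt{-D}=\Tr(b/\sqrt{-D}), \]
is surjective with kernel $\Z$. Let $E$ be the number field generated by $F$ and the Hecke eigenvalues (it contains the values of $\varepsilon$), and put $R'=E\cap R$. Note that $p\mid N$. If $N\le 3$ we replace $N$ by $N^2$, which does not affect Theorem \ref{thm:main}. Thus $N\ge4$, and $\Gamma_1(N)\subset\SL_2(\Z)$ acts freely on the upper half-plane $\HH$.

We regard $\HH$ as a subset of $\HH_3=\{(z,t)\in\C\times\R_{>0}\}$ by sending $\tau=x+iy$ to $(x,y)$. Matrices are written $\gamma=\left(\begin{smallmatrix}\gamma_1&\gamma_2\\ \gamma_3&\gamma_4\end{smallmatrix}\right)$. They act on column vectors $v=(v_1,v_2)$, and $e_1=(1,0)$.

For a ring $A$, let $V(A)$ be the module of polynomials over $A$ which are homogeneous of degree $k$ in each of $v=(X,Y)$ and $v'=(X',Y')$. The group $\GL_2(\C)$ acts on the right on $V(\C)$-valued differential forms on $\HH_3$, by
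\[ (\omega|g)(v,v')=g^*\big(\omega(gv,\bar gv')\big). \]
Put $\nabla=\partial_X\partial_{Y'}-\partial_Y\partial_{X'}$. For $0\le j\le k$ and $\Phi\in V(\C)$, define
\[ (\nabla_j\Phi)(v)=\frac{(k-j)!^2}{k!^2\,(\sqrt{-D})^{j}}\,(\nabla^j\Phi)(v,v). \]
This is homogeneous of degree $2k-2j$ in $v$, and $\nabla_j$ commutes with $\SL_2(\R)$. Direct differentiation gives
\begin{equation}\label{eq:nabla}
 \nabla_j\big[(X-wY)^k(X'-w'Y')^k\big]=\Big(\frac{w-w'}{\sqrt{-D}}\Big)^j(X-wY)^{k-j}(X-w'Y)^{k-j}.
\end{equation}

\subsection{Bianchi modular forms}

We use $\Psi$ only through its Eichler--Shimura--Harder differential $\omega$ on $\HH_3$; see \cite{Hid94}, \cite[\S5]{Gha99} or \cite[\S\S1.2, 2.4]{Wil17}. Up to signs and binomial coefficients, the components of $\Psi$ are the Bessel series
\[ f_m(z,t)=t\sum_{0\ne\zeta\in\fd^{-1}}c(\zeta\fd,\Psi)\Big(\frac{i\bar\zeta}{|\zeta|}\Big)^mK_m(4\pi|\zeta|t)\,\ee(\zeta z+\bar\zeta\bar z),\qquad |m|\le k+1. \]
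For an indeterminate $\rho$, put $w=z+t\rho$, $w'=\bar z-t\rho^{-1}$ and
\[ \Theta(\rho)=(X-wY)^k(X'-w'Y')^k\,\big(\rho^{-1}\dd z+2\,\dd t-\rho\,\dd\bar z\big). \]
This Laurent polynomial is the generating function of the Clebsch--Gordan embedding which defines $\omega$: one obtains $\omega$ from $\Theta(\rho)$ by replacing each $\rho^m$ by $f_m$. We need the following standard facts.
\begin{itemize}
\item The form $\omega$ is closed, and $\omega|\gamma=\varepsilon(\gamma_4)\,\omega$ for $\gamma\in\SL_2(\OF)$ with $\gamma_3\in\n$.
\item For $g\in\GL_2(F)$, the form $\omega|g$ decays exponentially as $t\to\infty$, uniformly for bounded $z$.
\item The $c(\m,\Psi)$ grow at most polynomially, and $c(p\m,\Psi)=\lambda\,c(\m,\Psi)$ for all integral $\m$.
\end{itemize}

We shall never expand $\Theta$. Instead we substitute $K_m(u)=\frac12\int_\R e^{-u\cosh\sigma+m\sigma}\dd\sigma$, which gives
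\begin{equation}\label{eq:fourier}
 \omega=\sum_{0\neq\zeta\in\fd^{-1}}c(\zeta\fd,\Psi)\,\omega_\zeta,\qquad
 \omega_\zeta=\frac t2\,\ee(\zeta z+\bar\zeta\bar z)\int_\R e^{-4\pi|\zeta|t\cosh\sigma}\,\Theta\Big(\frac{ie^\sigma\bar\zeta}{|\zeta|}\Big)\dd\sigma.
\end{equation}

\begin{remark}
Sign conventions vary between sources. The overall sign of $\omega$ is immaterial, and the sign of $\rho$ is the one which makes $\omega$ closed. To check it, note that $2\omega_\zeta$ is the integral along $\sigma$ of the closed $2$-form
$\ee(\zeta w+\bar\zeta w')(X-wY)^k(X'-w'Y')^k\,\dd w\wedge\dd w'$.
One passes to the left action used in \cite{LW20} by substituting $(X,Y)\mapsto(-Y,X)$ in both pairs of variables, which preserves $V(R')$.
\end{remark}

\subsection{The modular symbol}\label{sec:symbol}

The $\Psi$-eigenspace in compactly supported $\mathrm{H}^1$ with coefficients in $V(\C)$ is a line, defined over $E$ \cite[\S8]{Hid94}. Scaling the class of $\omega$ to be integral, and evaluating it on paths between cusps (cf.~\cite[Proposition 4.2]{AS86}), one obtains $\Omega\in\C^\times$ such that
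\begin{equation}\label{eq:period}
 \phi(\ell):=\Omega^{-1}\int_\ell\omega\ \in V(R')\quad\text{for every geodesic $\ell$ joining two points of $\mathbf{P}^1(F)$.}
\end{equation}
This is the only property of $\Omega$ that we use.

\section{Regularised sums and the Eisenstein pairing}\label{sec:pairing}

Until the end of the proof of Theorem \ref{thm:main}, $c$ is a \emph{prime} not dividing $N$; in particular $c\neq p$. Put
\[ \Gamma=\{\gamma\in\Gamma_1(N): c\mid\gamma_2\},\qquad \delta(v)=c\cdot\mathbf{1}_{c\mid v_1}-1\quad(v\in\Z^2). \]
Call $u\in\Z^2$ \emph{admissible} if $c\nmid u_1$. The group $\Gamma$ preserves $\delta$ and the set of admissible vectors. Throughout, $\fa$ denotes an $R'$-submodule of $E$ of the form $aR'$, with $a\in E$.

\subsection{Summation by parts}

A function on $\Z^2$ is a \emph{quasi-polynomial} if, for some $r$, it is a polynomial of degree $\le2k$ on each coset of $Np^r\Z^2$. For $K=E$ or $\C$, let $\FF(K)$ be the span of the functions $\psi(v_1)g(v)$, where $g$ is a $K$-valued quasi-polynomial and $\psi:\Z/c\to K$ has sum zero. For example, $\delta g\in\FF(K)$. The space $\FF(K)$ is stable under $\Gamma$, and is a union of finite-dimensional subspaces stable under translation. Moreover $\FF(\C)=\FF(E)\otimes_E\C$. Write $\Delta_uf(v)=f(v+u)-f(v)$.

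\begin{lemma}\label{lem:difference}
Let $u$ be admissible. If $f\in\FF(E)$ and $\Delta_uf$ takes values in $\fa$, then so does $f$. The operator $\Delta_u$ is bijective on $\FF(E)$ and on $\FF(\C)$.
\end{lemma}

\begin{proof}
By telescoping, $f(v+mu)\equiv f(v)\bmod\fa$ for all $m\ge0$. Since $c$ is a unit of $R'$,
\[ f(v)\equiv\frac1c\sum_{m=0}^{c-1}f(v+mNp^ru)\pmod{\fa}\qquad\text{for all }r. \]
Consider a term $\psi g$ of $f$. The numbers $v_1+mNp^ru_1$ run over $\Z/c$, and $g(v+mNp^ru)\to g(v)$ $p$-adically as $r\to\infty$. So the right-hand side tends to $0$, and $f(v)\in\fa$. Taking $\fa=0$ shows that $\Delta_u$ is injective, hence bijective on each finite-dimensional translation-stable subspace.
\end{proof}

\begin{definition}
A function $a:\Z^2\to\C$ is \emph{tame} if $Pa(v)=O(|v|^{-2k-3})$ for some finite product $P$ of operators $\Delta_u$ with $u$ admissible. Let $P^*$ be the product of the corresponding operators $\Delta_{-u}$. For $f\in\FF(\C)$, define
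\[ \rsum_v a(v)f(v)=\sum_{v\in\Z^2}(Pa)(v)\cdot\big((P^*)^{-1}f\big)(v). \]
\end{definition}

The series converges absolutely, since elements of $\FF(\C)$ are $O(|v|^{2k})$. By summation by parts, its value does not change when a further factor is inserted in $P$. As the $\Delta_u$ commute, the value is independent of $P$, the tame functions form a vector space, and the regularised sum is bilinear.

\begin{lemma}\label{lem:sum}
Let $a$ be tame and $f\in\FF(\C)$. The regularised sum of $af$ has the following properties.
\begin{enumerate}[(i)]
\item It is the ordinary sum if $a(v)=O(|v|^{-2k-3})$.
\item It is unchanged by the substitution $v\mapsto\gamma v$, for $\gamma\in\Gamma$.
\item It vanishes if $a$ is constant on $\Z^2\smallsetminus\{0\}$ and $f(0)=0$.
\item It lies in $\fa$ if $a$ takes values in $\Z$ and $f\in\FF(E)$ takes values in $\fa$.
\end{enumerate}
\end{lemma}

\begin{proof}
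For (i), take $P=1$. For (ii), use $\Delta_u(a\circ\gamma)=(\Delta_{\gamma u}a)\circ\gamma$. In (iii), $a$ is the sum of a constant, which is killed by $\Delta_u$, and a function supported at $0$, to which (i) applies. In (iv), $Pa$ is integer-valued and tends to $0$, so it has finite support; and $(P^*)^{-1}f$ takes values in $\fa$ by Lemma \ref{lem:difference}.
\end{proof}

\subsection{Angular forms}

For $v\ne0$ and $\tau=x+iy\in\HH$, put $v(\tau)=v_1-v_2\tau$ and
\[ H_v=\frac{y}{|v(\tau)|^2},\qquad
 \eta_v=\frac1{2\pi}\re\Big(\frac{\overline{v(\tau)}}{v(\tau)}\,\frac{\dd\tau}{y}\Big)=\frac{\dd x}{2\pi y}+\frac1\pi\,\dd\arg v(\tau). \]
For $u,v\ne0$, define $\theta_u(v)=\theta_u(v,\tau)\in[0,1)$ by $v(\tau)/u(\tau)\in\R\, e^{\pi i\theta_u(v)}$. This ratio is real only when $v\in\R u$, so $\theta_u(v)$ is smooth in $\tau$, and
\begin{equation}\label{eq:dtheta}
 \dd\theta_u(v)=\eta_v-\eta_u.
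\end{equation}
For $\gamma\in\SL_2(\Z)$ we have $(\gamma v)(\gamma\tau)=v(\tau)/(\gamma_3\tau+\gamma_4)$, whence
\begin{equation}\label{eq:equivariance}
 \gamma^*H_{\gamma v}=H_v,\qquad\gamma^*\eta_{\gamma v}=\eta_v,\qquad\gamma^*\theta_{\gamma u}(\gamma v)=\theta_u(v).
\end{equation}
We give $H_v^s\eta_v$ and $\theta_u(v)$ the value $0$ at $v=0$. Forms are measured in the hyperbolic metric, and we put $\|\tau\|=(1+|\tau|^2)/y$.

\begin{lemma}\label{lem:estimate}
Fix an admissible $u$, and let $s$ range over a compact subset of $\C$. There are $m$ and $B$ such that both $a(v)=H_v^s\eta_v$ and $a(v)=\theta_u(v)$ satisfy
\[ |\Delta_u^ma(v)|\ll\|\tau\|^B(1+|v|)^{-2k-3}, \]
uniformly in $v$, $\tau$ and $s$. In particular, they are tame for each $\tau$.
\end{lemma}

\begin{proof}
The $\R$-linear map $v\mapsto\xi=v(\tau)/\sqrt y$ has determinant $-1$ and norm at most $\|\tau\|^{1/2}$, so its inverse satisfies the same bound. This settles the finitely many $v$ with $|v|\le2m|u|$. For the others, bound $\Delta_u^ma(v)$ by the $m$-th derivative along the segment $v+[0,m]u$.

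In the basis $\dd x/y$, $\dd y/y$, the coefficients of $H_v^s\eta_v$ are smooth functions of $\xi\in\C^\times$, homogeneous of degree $-2s$. Their $m$-th derivatives are $O(|\xi|^{-2\re s-m})$. The segment does not cross the line $\R u$, so along it $\pi\theta_u$ differs by a constant from a branch of $\arg\xi$, whose $m$-th derivatives are $O(|\xi|^{-m})$. It now suffices to take $m$ large.
\end{proof}

\subsection{The pairing}

A form on $\HH$ is \emph{rapidly decreasing} if it is $O(\|\tau\|^{-B})$ for every $B$ on each ideal triangle with vertices in $\mathbf{P}^1(\Q)$.

\begin{definition}
A \emph{cuspidal family} is a finite sum $\alpha(v)=\sum_ig_i(v)\alpha_i$, with the $g_i$ quasi-polynomials and the $\alpha_i$ smooth, closed, rapidly decreasing $1$-forms on $\HH$, such that
\[ \alpha(0)=0\qquad\text{and}\qquad\gamma^*\alpha(\gamma v)=\alpha(v)\quad\text{for }\gamma\in\Gamma_1(N),\ v\in\Z^2. \]
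Its \emph{periods} are the integrals of the forms $\alpha(v)$ along geodesics joining points of $\mathbf{P}^1(\Q)$. We put
\[ Z(\alpha,s)=\int_{\Gamma\backslash\HH}\ \rsum_v H_v^s\eta_v\wedge\delta(v)\alpha(v). \]
\end{definition}

The regularised sum is taken coefficientwise at each $\tau$. It is $\Gamma$-invariant by \eqref{eq:equivariance} and Lemma \ref{lem:sum}(ii).

\begin{proposition}\label{prop:entire}
The function $Z(\alpha,s)$ is entire. For $\re s\gg0$ it is given by the absolutely convergent expression
\[ Z(\alpha,s)=\int_{\Gamma_1(N)\backslash\HH}\ \sum_{v\ne0}\big(c^2\cdot\mathbf{1}_{v\in c\Z^2}-1\big)H_v^s\eta_v\wedge\alpha(v). \]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:estimate} and the rapid decrease of the $\alpha_i$, the series and integral defining $Z(\alpha,s)$ converge absolutely and locally uniformly in $s$. For $\re s\gg0$ no differences are needed, so the sum is an ordinary one. Taking the trace to $\Gamma_1(N)$ replaces $\delta(v)$ by $\sum_{\gamma\in\Gamma\backslash\Gamma_1(N)}\delta(\gamma v)$. The top rows of these $\gamma$ run over $\mathbf{P}^1(\Z/c)$. Hence this sum is $(c+1)(c-1)$ if $v\in c\Z^2$, and $c-(c+1)$ otherwise.
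\end{proof}

All the $p$-adic information we need is contained in the next statement.

\begin{theorem}\label{thm:integrality}
If all the periods of a cuspidal family $\alpha$ lie in $\fa$, then $Z(\alpha,0)\in\fa$.
\end{theorem}

\section{Proving integrality (Theorem \ref{thm:integrality})}\label{sec:integrality}

For admissible $u$, consider the $1$-form
\[ \beta_u=\rsum_v\theta_u(v)\,\delta(v)\alpha(v). \]
It is rapidly decreasing by Lemma \ref{lem:estimate}. By \eqref{eq:equivariance} and Lemma \ref{lem:sum}(ii), we have $\gamma^*\beta_u=\beta_{\gamma^{-1}u}$ for $\gamma\in\Gamma$.

\begin{lemma}\label{lem:primitive}
Let $u$ and $u'$ be admissible.
\begin{enumerate}[(i)]
\item The form $\dd\beta_u$ is the integrand of $Z(\alpha,0)$.
\item If the periods of $\alpha$ lie in $\fa$, then $\int_\ell(\beta_u-\beta_{u'})\in\fa$ for every geodesic $\ell$ joining points of $\mathbf{P}^1(\Q)$.
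\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:dtheta} and Lemma \ref{lem:estimate} with $s=0$, the series defining $\beta_u$ can be differentiated term by term. The $\alpha_i$ are closed, so
\[ \dd\beta_u=\rsum_v\big(\eta_v-\mathbf{1}_{v\neq0}\,\eta_u\big)\wedge\delta(v)\alpha(v). \]
The term in $\eta_u$ vanishes by Lemma \ref{lem:sum}(iii).

(ii) Put $n(0)=0$, and $n(v)=\theta_u(v)-\theta_{u'}(v)-\theta_u(u')$ for $v\ne0$. Angles add, so $n(v)$ is an integer. Being continuous in $\tau$, it is independent of $\tau$. The function $n$ is a sum of tame functions, so it is tame. By Lemma \ref{lem:sum}(iii), the term $\theta_u(u')$ contributes nothing to a regularised sum against $\delta\alpha$. Therefore
\[ \beta_u-\beta_{u'}=\rsum_vn(v)\,\delta(v)\alpha(v),\qquad\text{and so}\qquad \int_\ell(\beta_u-\beta_{u'})=\rsum_vn(v)\,\delta(v)\int_\ell\alpha(v). \]
The function $v\mapsto\int_\ell\alpha(v)$ is a quasi-polynomial with values in $\fa$, so Lemma \ref{lem:sum}(iv) applies.
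\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integrality}]
Choose one triangle from each $\Gamma$-orbit in the Farey tessellation of $\HH$. As $\Gamma$ acts freely, their union $T$ is a fundamental domain, and their edges are identified in pairs. Thus $\partial T=\sum_\ell(\ell-\gamma_\ell\,\ell)$, for finitely many geodesics $\ell$ between cusps and elements $\gamma_\ell\in\Gamma$. Fix an admissible $u$. Both $\beta_u$ and $\dd\beta_u$ are rapidly decreasing, so Stokes' theorem and Lemma \ref{lem:primitive} give
\[ Z(\alpha,0)=\int_T\dd\beta_u=\sum_\ell\int_\ell\big(\beta_u-\gamma_\ell^*\beta_u\big)=\sum_\ell\int_\ell\big(\beta_u-\beta_{\gamma_\ell^{-1}u}\big)\in\fa.\qedhere \]
\end{proof}

\section{The $p$-adic Asai $L$-function}\label{sec:measure}

\subsection{The families attached to $\Psi$}

For $q=p^r$ with $r\ge1$, and $b\in\OF$, put
\[ g_b=\begin{pmatrix}1&-b\\0&q\end{pmatrix},\qquad\omega_{b,q}=\Omega^{-1}\lambda^{-r}\,\omega|g_b. \]
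The matrix $g_b$ sends $(z,t)$ to $((z-b)/q,t/q)$, so \eqref{eq:fourier} gives
\begin{equation}\label{eq:translate}
 \omega_{b,q}=\Omega^{-1}\lambda^{-r}q^{-2}\sum_{0\ne\zeta\in\fd^{-1}}c(\zeta\fd,\Psi)\,\ee\big(-\Tr(\zeta b)/q\big)\,\omega_{\zeta/q}.
\end{equation}
This depends only on $b$ modulo $q$. Now sum the corresponding formula for $pq$ over the $p^2$ lifts $b'$ of $b$. Only the terms with $\zeta\in p\fd^{-1}$ survive, and $c(p\m,\Psi)=\lambda\,c(\m,\Psi)$ yields
\begin{equation}\label{eq:distribution}
 \sum_{b'\equiv b\bmod q}\omega_{b',pq}=\omega_{b,q}.
\end{equation}

\begin{definition}
Let $h$ be a function on $\Zp$ which factors through $\Z/q$, and let $0\le j\le k$. For $v\in\Z^2$ with $p\nmid v_1$ and $p\mid v_2$, put
\[ J(b,v)=\frac{\im(b)}{\Nm(v_1-bv_2)}\in\Z/q,\qquad
 \tilde\alpha_{h,j}(v)=\sum_{b\in\OF/q}h\big(J(b,v)\big)\,(\nabla_j\omega_{b,q})(v)\big|_{\HH}. \]
Set $\alpha_{h,j}(v)=\tilde\alpha_{h,j}(v)$ if $v\equiv e_1\bmod N$, and $\alpha_{h,j}(v)=0$ otherwise.
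\end{definition}

By \eqref{eq:distribution}, these forms do not depend on the choice of $q$. The function $J$ is the $p$-adic counterpart of $H_v(\tau)$, and has the same invariance property.

\begin{lemma}\label{lem:family}
For $\gamma\in\Gamma_0(N)$ we have $\gamma^*\tilde\alpha_{h,j}(\gamma v)=\varepsilon(\gamma_4)\,\tilde\alpha_{h,j}(v)$. Moreover, $\alpha_{h,j}$ is a cuspidal family.
\end{lemma}

\begin{proof}
As $p\mid\gamma_3$, the element $\kappa=\gamma_1-\gamma_3b$ is invertible modulo $q$, and $b\mapsto b'=(\gamma_4b-\gamma_2)/\kappa$ is a permutation of $\OF/q$. The matrix $g_b\gamma g_{b'}^{-1}$ lies in $\SL_2(\OF)$ and has bottom row $(q\gamma_3,\gamma_4+\gamma_3b')$. Hence $\omega_{b,q}|\gamma=\varepsilon(\gamma_4)\,\omega_{b',q}$. Modulo $q$, we also have
\[ (\gamma v)_1-b(\gamma v)_2\equiv\kappa\,(v_1-b'v_2),\qquad \Nm(\kappa)\im(b')\equiv\im\big((\gamma_4b-\gamma_2)(\gamma_1-\gamma_3\bar b)\big)=\im(b). \]
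So $J(b,\gamma v)=J(b',v)$, and the first claim follows.

For the second, note that $J(b,v)$ depends only on $v$ modulo $q$, and that $(\nabla_j\omega_{b,q})(v)|_\HH$ is a polynomial in $v$ of degree $\le 2k$ whose coefficients are closed and rapidly decreasing.
\end{proof}

\subsection{Constructing the measure}

For each $j$, the linear functional $\mu_j(h)=Z(\alpha_{h,j},0)$ is a complex-valued distribution on $\Zp$.

\begin{proposition}\label{prop:measure}
The distribution $\mu_0$ is $R'$-valued on compact open sets, so it defines an $R$-valued measure $\mu$ on $\Zp$. For $0\le j\le k$ and locally constant $h:\Zp\to\overline\Q$, the number $Z(\alpha_{h,j},0)$ is algebraic, and
\[ \int_{\Zp}h(x)x^j\,\dd\mu(x)=Z(\alpha_{h,j},0). \]
\end{proposition}

\begin{proof}
Let $\ell$ be a geodesic joining points of $\mathbf{P}^1(\Q)$. By \eqref{eq:period}, the polynomial
\[ \Phi_b:=\int_\ell\omega_{b,q}=\lambda^{-r}\phi(g_b\ell)\big(X-bY,\ qY,\ X'-\bar bY',\ qY'\big) \]
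lies in $V(R')$, since $\lambda$ is a unit. The same formula shows that, for some $\phi_b\in R'$,
\[ \Phi_b\equiv\phi_b\,(X-bY)^k(X'-\bar bY')^k\pmod{qV(R')}. \]
Let $a\in\Z$, and let $h_a$ be the indicator function of $a+q\Zp$. The periods of $\alpha_{h_a,0}$ are sums of values $\Phi_b(v,v)\in R'$. So $\mu_0(h_a)\in R'$ by Theorem \ref{thm:integrality}.

Put $C=k!^2D^k$, so that $C\nabla_j$ preserves integrality. If $J(b,v)=a$, then $\im(b)\equiv a\Nm(v_1-bv_2)\bmod q$. Hence \eqref{eq:nabla} gives, modulo $qC^{-1}R'$,
\[ (\nabla_j\Phi_b)(v)\equiv\phi_b\im(b)^j\Nm(v_1-bv_2)^{k-j}\equiv a^j\phi_b\Nm(v_1-bv_2)^k\equiv a^j(\nabla_0\Phi_b)(v). \]
Thus the cuspidal family $\alpha_{h_a,j}-a^j\alpha_{h_a,0}$ has its periods in $qC^{-1}R'$. By Theorem \ref{thm:integrality} again,
\[ \mu_j(h_a)-a^j\mu_0(h_a)\in qC^{-1}R'. \]
In particular $\mu_j(h_a)\in E$. Multiply by $h(a)$, sum over $a$ modulo $q$, and let $r\to\infty$. Since $C$ does not depend on $r$, the Riemann sums for $\int h(x)x^j\dd\mu$ converge to $\mu_j(h)$.
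\end{proof}

\section{Interpolation of critical $L$-values}\label{sec:interpolation}

\subsection{The archimedean integral}

Let $S$ be the strip $0\le x\le1$ in $\HH$. For $\re s>-1$, define the holomorphic function
\[ A_j(s)=\frac{\Gamma(s+j+1)}{2\pi\,(2\pi i)^j}\Big(\frac{\sqrt D}{4\pi}\Big)^{s+1}\int_\R\frac{\dd\sigma}{(\cosh\sigma)^{s+1}}. \]
At $s=0$ the last integral is $\pi$, so
\begin{equation}\label{eq:A0}
 A_j(0)=\frac{j!\,\sqrt{-D}}{4\,(2\pi i)^{j+1}}.
\end{equation}

\begin{lemma}\label{lem:archimedean}
Let $\zeta=-\nu/\sqrt{-D}$ with $\nu\in\R^\times$. For $\re s\gg0$,
\[ \int_Sy^s\eta_{e_1}\wedge(\nabla_j\omega_\zeta)(e_1)=A_j(s)\operatorname{sgn}(\nu)^j\,|\nu|^{-s-j-1}. \]
\end{lemma}

\begin{proof}
As $\eta_{e_1}=\dd x/2\pi y$, only the coefficient of $\dd y$ in $\omega_\zeta|_\HH$ contributes. In \eqref{eq:fourier} we have $\zeta+\bar\zeta=0$ and $\rho=\operatorname{sgn}(\nu)e^\sigma$, so $w-w'=2\operatorname{sgn}(\nu)\,y\cosh\sigma$ on $\HH$. By \eqref{eq:nabla}, the integral is
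\[ \frac1{2\pi}\int_\R\int_0^\infty y^s\Big(\frac{2\operatorname{sgn}(\nu)\,y\cosh\sigma}{i\sqrt D}\Big)^j\exp\Big(-\frac{4\pi|\nu|\,y\cosh\sigma}{\sqrt D}\Big)\,\dd y\,\dd\sigma. \]
The inner integral is Euler's integral for $\Gamma(s+j+1)$, and the formula follows.
\end{proof}

\subsection{Unfolding}

Given $\chi$ of conductor $p^r$, write $\alpha_{\chi,j}$ for the family attached to the function equal to $\chi$ on $\Zp^\times$ and to $0$ on $p\Zp$. We define $\mathcal{E}_p(\chi,s)$ for complex $s$ by the formulae of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:unfolding}
If $\chi(-1)(-1)^j=-1$, then $Z(\alpha_{\chi,j},s)=0$. Otherwise, for $\re s\gg0$,
\[ Z(\alpha_{\chi,j},s)=\big(c^{2k-2j+2-2s}\varepsilon(c)\bar\chi(c)^2-1\big)\cdot2A_j(s)\,\mathcal{E}_p(\chi,s+j)\,G(\chi)\,\frac{\LAs(\Psi,\bar\chi,s+j+1)}{\Omega}. \]
\end{proposition}

\begin{proof}
As $Z$ is entire, we may assume in both cases that $\re s\gg0$, so that everything converges absolutely. Write $\tilde\alpha=\tilde\alpha_{\chi,j}$, and start from Proposition \ref{prop:entire}.

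The vectors $v\equiv e_1\bmod N$ are the vectors $d\gamma e_1$, where $d\ge1$ is prime to $N$ and $\gamma\in\Gamma_0(N)$ has $\gamma_4\equiv d\bmod N$. For each $d$ they form one $\Gamma_1(N)$-orbit, and the stabiliser of $d\gamma e_1$ is $\gamma\left(\begin{smallmatrix}1&\Z\\0&1\end{smallmatrix}\right)\gamma^{-1}$. The contribution of this orbit therefore unfolds to an integral over $\gamma S$. For $v=d\gamma e_1$, Lemma \ref{lem:family} and \eqref{eq:equivariance} give
\[ \gamma^*\big(H_v^s\eta_v\wedge\tilde\alpha(v)\big)=\varepsilon(d)\,d^{-2s}y^s\eta_{e_1}\wedge\tilde\alpha(de_1)=\varepsilon(d)\bar\chi(d)^2d^{2k-2j-2s}\,y^s\eta_{e_1}\wedge\tilde\alpha(e_1), \]
since $J(b,de_1)=\im(b)/d^2$. Summing over $d$, we obtain
\[ Z(\alpha_{\chi,j},s)=\big(c^{2k-2j+2-2s}\varepsilon(c)\bar\chi(c)^2-1\big)\,L^{(N)}(\bar\chi^2\varepsilon,2s+2j-2k)\cdot I, \]
where $I=\int_Sy^s\eta_{e_1}\wedge\tilde\alpha(e_1)$.

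To compute $I$, take $q=p^{r'}$ with $r'=\max(r,1)$, and insert \eqref{eq:translate}. Since $\im(b+1)=\im(b)$, the sum over $b$ kills the terms with $q\nmid\Tr\zeta$. The form $(\nabla_j\omega_{\zeta/q})(e_1)$ depends on $x$ only through the factor $\ee(x\Tr\zeta/q)$, so integration over $x$ kills the remaining terms with $\Tr\zeta\ne0$. This leaves $\zeta=-n/\sqrt{-D}$ with $0\ne n\in\Z$, for which $-\Tr(\zeta b)=n\im(b)$. The fibres of $\im:\OF/q\to\Z/q$ have $q$ elements, so Lemma \ref{lem:archimedean} with $\nu=n/q$ gives
\[ I=\frac{A_j(s)\,q^{s+j}}{\Omega\,\lambda^{r'}}\sum_{n\ne0}\frac{c(n\OF,\Psi)\operatorname{sgn}(n)^j\,G_n}{|n|^{s+j+1}},\qquad G_n=\sum_{a\in(\Z/q)^\times}\chi(a)\,\ee(na/q). \]
As $G_{-n}=\chi(-1)G_n$, the sum is $1+\chi(-1)(-1)^j$ times the sum over $n\ge1$. If $r\ge1$, then $G_n=G(\chi)\bar\chi(n)$, and the result follows from \eqref{eq:asai}. If $r=0$, then $G_n=p\cdot\mathbf{1}_{p\mid n}-1$, and it follows from
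\[ \frac{p^{s+j}}{\lambda}\sum_{n\ge1}\frac{c(n\OF,\Psi)\,G_n}{n^{s+j+1}}=\Big(1-\frac{p^{s+j}}\lambda\Big)\sum_{n\ge1}\frac{c(n\OF,\Psi)}{n^{s+j+1}}.\qedhere \]
\end{proof}

\subsection{The interpolation formula}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For an integer $c$ prime to $N$, let $[c]$ be the Dirac measure at $c$, and put
\[ U_c=c^{2k+2}\varepsilon(c)[c]^{-2}\in R[[\Zp^\times]]^\times. \]
Its value on $\chi(x)x^j$ is $U_c(\chi,j)=c^{2k-2j+2}\varepsilon(c)\bar\chi(c)^2$, which is not $1$ when $c>1$ and $j\le k$.

First let $c$ be prime, and let ${}_c\mu$ be the restriction to $\Zp^\times$ of the measure of Proposition \ref{prop:measure}. Its value on $\chi(x)x^j$ is $Z(\alpha_{\chi,j},0)$, which vanishes if $\chi(-1)(-1)^j=-1$. In the other case, the identity of Proposition \ref{prop:unfolding} continues meromorphically to $\re s>-1$. At $s=0$, using \eqref{eq:A0}, it gives
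\begin{equation}\label{eq:final}
 \int_{\Zp^\times}\chi(x)x^j\,\dd\,{}_c\mu=\big(U_c(\chi,j)-1\big)\,\frac{j!\,\sqrt{-D}}{2\,(2\pi i)^{j+1}}\,\mathcal{E}_p(\chi,j)\,G(\chi)\,\frac{\LAs(\Psi,\bar\chi,j+1)}{\Omega}.
\end{equation}
Here the $L$-function has no pole at $j+1$. For $r\ge1$ this holds because $Z$ is entire and the other factors are non-zero. For $r=0$, apply the same reasoning to the constant function $h=1$ on $\Zp$: the unfolding then has $G_n=p\cdot\mathbf{1}_{p\mid n}$, and gives the same identity without the factor $\mathcal{E}_p$.

Since $U_{cc'}-1=U_c(U_{c'}-1)+(U_c-1)$, the rule ${}_{cc'}\mu=U_c\cdot{}_{c'}\mu+{}_c\mu$ now provides an element of $R[[\Zp^\times]]$ with the same vanishing property, and satisfying \eqref{eq:final}, for every $c>1$ prime to $N$. The measure
\[ {}_c\Lp(\Psi)=c^2U_c^{-1}\cdot{}_c\mu \]
has the required values.
\end{proof}

\subsection{The dependence on $c$}\label{sec:c}

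Put $\Lambda_c=c^2-c^{-2k}\varepsilon(c)^{-1}[c]^2$. A measure is determined by its values on characters of finite order, and $\Lambda_c$ vanishes at none of them, so $\Lambda_c$ is not a zero-divisor.

\begin{corollary}
The element $\Lp(\Psi)=\Lambda_c^{-1}\cdot{}_c\Lp(\Psi)$ of the total ring of fractions of $R[[\Zp^\times]]$ is independent of $c$, and satisfies the formula of Theorem \ref{thm:main} without its first factor. If the conductor of $\varepsilon|_{(\Z/N)^\times}$ is not a power of $p$, then $\Lp(\Psi)\in R[[\Zp^\times]][1/p]$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:main} with $j=0$ gives $\Lambda_{c'}\cdot{}_c\Lp(\Psi)=\Lambda_c\cdot{}_{c'}\Lp(\Psi)$, which proves the first assertion. Under the hypothesis of the second, we can let $c'$ tend to $1$ in $\Zp$ with $\varepsilon(c')$ equal to a fixed $\varepsilon_0\ne1$. The ring $R[[\Zp^\times]]$ is compact, so along a subsequence ${}_{c'}\Lp(\Psi)$ tends to a measure $\mu'$. Then $(1-\varepsilon_0^{-1})\Lp(\Psi)=\mu'$.
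\end{proof}

\begin{thebibliography}{CDG15}

\bibitem[Asa77]{Asa77} T.~Asai, \emph{On certain Dirichlet series associated with Hilbert modular forms and Rankin's method}, Math. Ann. \textbf{226} (1977).

\bibitem[AS86]{AS86} A.~Ash and G.~Stevens, \emph{Modular forms in characteristic $\ell$ and special values of their $L$-functions}, Duke Math. J. \textbf{53} (1986).

\bibitem[BGV]{BGV} B.~Balasubramanyam, E.~Ghate and R.~Vangala, \emph{$p$-adic Asai $L$-functions attached to Bianchi cusp forms}, arXiv:1908.10095.

\bibitem[BL94]{BL94} A.~Beilinson and A.~Levin, \emph{The elliptic polylogarithm}, in: Motives, Proc. Sympos. Pure Math. \textbf{55}, Part 2 (1994).

\bibitem[BCG20]{BCG20} N.~Bergeron, P.~Charollois and L.~Garc\'ia, \emph{Transgressions of the Euler class and Eisenstein cohomology of $\GL_N(\Z)$}, Jpn. J. Math. \textbf{15} (2020).

\bibitem[CN79]{CN79} P.~Cassou-Nogu\`es, \emph{Valeurs aux entiers n\'egatifs des fonctions z\^eta et fonctions z\^eta $p$-adiques}, Invent. Math. \textbf{51} (1979).

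\bibitem[CDG15]{CDG15} P.~Charollois, S.~Dasgupta and M.~Greenberg, \emph{Integral Eisenstein cocycles on $\GL_n$, II: Shintani's method}, Comment. Math. Helv. \textbf{90} (2015).

\bibitem[Deo]{Deo} M.~V.~Deo, \emph{On $p$-adic Asai $L$-functions of Bianchi modular forms at non-ordinary primes and their decomposition into bounded $p$-adic $L$-functions}, arXiv:2501.10581.

\bibitem[Gha99]{Gha99} E.~Ghate, \emph{Critical values of the twisted tensor $L$-function in the imaginary quadratic case}, Duke Math. J. \textbf{96} (1999).

\bibitem[Hid94]{Hid94} H.~Hida, \emph{On the critical values of $L$-functions of $\GL(2)$ and $\GL(2)\times\GL(2)$}, Duke Math. J. \textbf{74} (1994).

\bibitem[Hil07]{Hil07} R.~Hill, \emph{Shintani cocycles on $\GL_n$}, Bull. Lond. Math. Soc. \textbf{39} (2007).

\bibitem[Kin15]{Kin15} G.~Kings, \emph{Eisenstein classes, elliptic Soul\'e elements and the $\ell$-adic elliptic polylogarithm}, in: The Bloch--Kato conjecture for the Riemann zeta function, London Math. Soc. Lecture Note Ser. \textbf{418} (2015).

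\bibitem[LS14]{LS14} D.~Lanphier and H.~Skogman, \emph{Values of twisted tensor $L$-functions of automorphic forms over imaginary quadratic fields}, Canad. J. Math. \textbf{66} (2014).

\bibitem[LLZ14]{LLZ14} A.~Lei, D.~Loeffler and S.~L.~Zerbes, \emph{Euler systems for Rankin--Selberg convolutions of modular forms}, Ann. of Math. \textbf{180} (2014).

\bibitem[LLZ18]{LLZ18} A.~Lei, D.~Loeffler and S.~L.~Zerbes, \emph{Euler systems for Hilbert modular surfaces}, Forum Math. Sigma \textbf{6} (2018).

\bibitem[Loe21]{Loe21} D.~Loeffler, \emph{Spherical varieties and norm relations in Iwasawa theory}, J. Th\'eor. Nombres Bordeaux \textbf{33} (2021).

\bibitem[LW20]{LW20} D.~Loeffler and C.~Williams, \emph{$P$-adic Asai $L$-functions of Bianchi modular forms}, Algebra Number Theory \textbf{14} (2020); arXiv:1802.08207.

\bibitem[MTT86]{MTT86} B.~Mazur, J.~Tate and J.~Teitelbaum, \emph{On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer}, Invent. Math. \textbf{84} (1986).

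\bibitem[Nam]{Nam} K.~Namikawa, \emph{A construction of $p$-adic Asai $L$-functions for $\GL_2$ over CM fields}, arXiv:1912.07251.

\bibitem[Scz92]{Scz92} R.~Sczech, \emph{Eisenstein cocycles for $\GL_2\Q$ and values of $L$-functions in real quadratic fields}, Comment. Math. Helv. \textbf{67} (1992).

\bibitem[Sol98]{Sol98} D.~Solomon, \emph{Algebraic properties of Shintani's generating functions: Dedekind sums and cocycles on $\mathrm{PGL}_2(\Q)$}, Compositio Math. \textbf{112} (1998).

\bibitem[Ste14]{Ste14} G.~A.~Steele, \emph{The $p$-adic Shintani cocycle}, Math. Res. Lett. \textbf{21} (2014).

\bibitem[Stv89]{Stv89} G.~Stevens, \emph{The Eisenstein measure and real quadratic fields}, in: Th\'eorie des nombres (Quebec, 1987), de Gruyter (1989).

\bibitem[Wil17]{Wil17} C.~Williams, \emph{$P$-adic $L$-functions of Bianchi modular forms}, Proc. Lond. Math. Soc. \textbf{114} (2017).

\end{thebibliography}

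\end{document}
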